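\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\res}{\mathord{\upharpoonright}}

\begin{document}

\title[Absoluteness for projective forcing]{On the consistency strength of generic absoluteness for projective forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the absoluteness of $L(\R)$ under projective proper forcing is equiconsistent with a weakly compact cardinal. The lower bound needs only $\Sigma^1_4$ absoluteness for Borel proper posets, and the upper bound covers all projective posets which preserve $\aleph_1$. We also find the exact strength of projective absoluteness for all projective posets, and for all posets of size continuum. In both cases the large cardinals involved are compatible with $V=L$.
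\end{abstract}

\maketitle

\section{Introduction}

By Shoenfield's theorem, forcing cannot change the truth value of a $\Sigma^1_2$ statement. Higher in the projective hierarchy this kind of absoluteness requires large cardinals. Already $\Sigma^1_4$ absoluteness for all set forcing has at least the strength of a sharp for every set \cite{BF}. Woodin and Hauser \cite{Ha} showed that two-step projective absoluteness is equiconsistent with infinitely many strong cardinals.

The strength drops when the class of posets is restricted. By work of Kunen and of Harrington and Shelah \cite{HS}, the absoluteness of $L(\R)$ under ccc forcing is equiconsistent with a weakly compact cardinal. Neeman and Zapletal \cite{NZ} derived the absoluteness of $L(\R)$ under proper forcing from large cardinals, and Schindler \cite{Sch} proved that it is equiconsistent with a remarkable cardinal.

Bagaria and Bosch studied the same question for definable posets. For projective ccc posets they found the exact strength, a definable form of weak compactness \cite{BB1,BB3}. For proper posets they obtained upper bounds under an additional hypothesis, which they call strong properness and which asks for generic conditions over countable models that need not be elementary submodels. They proved that $\Sigma^1_3$ strongly proper posets preserve Solovay models, and that a definably Mahlo cardinal suffices for all projective strongly proper posets \cite{BB2}.

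This leaves the strength of absoluteness for projective proper posets somewhere between a definably weakly compact cardinal and a remarkable one. For posets which merely preserve $\aleph_1$, or which collapse it, the arguments of \cite{BB2} and \cite{Sch} do not apply.

Here we determine the strength in these cases. For projective proper posets, and for projective posets which preserve $\aleph_1$, it is exactly a weakly compact cardinal. Projective absoluteness for all projective posets is equiconsistent with a weakly compact $\kappa$ and an inaccessible $\lambda>\kappa$ such that $V_\kappa\prec V_\lambda$. Projective absoluteness for all posets of size continuum is equiconsistent with such a pair in which $\kappa$ is remarkable in $V_\lambda$.

Section \ref{sec:def} fixes the definitions and recalls the properties of Solovay models that we use. Section \ref{sec:refl} contains two reflection lemmas for the Levy collapse. In Section \ref{sec:force} we follow the collapse of a weakly compact cardinal by a forcing which adds no reals, after which every projective poset either preserves the Solovay model or collapses $\aleph_1$. In Section \ref{sec:lower} we show that if $\aleph_1$ is not weakly compact in $L$, then a Borel proper poset makes all reals constructible from one real. In particular, strong properness cannot be replaced by properness in the preservation theorem of \cite{BB2}. Section \ref{sec:all} treats projective posets which may collapse $\aleph_1$, and Section \ref{sec:cont} treats arbitrary posets of size continuum.

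\section{Definable posets and Solovay models}\label{sec:def}

By a poset we mean a preordered set, where $q\le p$ means that $q$ is stronger. A poset is \emph{Borel} (\emph{projective}) if its domain is a Borel (projective) set of reals and its order is Borel (projective). Nothing is required of the incompatibility relation, which for a Borel poset is coanalytic. A poset $P$ of size at most $\aleph_1$ may be assumed to have domain $\omega_1$, by repeating conditions if necessary. We then write $P\res\alpha$ for its restriction to $\alpha$. The set of hereditarily countable sets is denoted by $\HC$.

\begin{definition}
Let $\Gamma$ be a class of posets, and let $V[g]$ range over the generic extensions by members of $\Gamma$.
\begin{itemize}
\item \emph{$\Sigma^1_4$ absoluteness for $\Gamma$} says that $V$ and $V[g]$ agree on $\Sigma^1_4$ formulas with real parameters from $V$.
\item \emph{Projective absoluteness for $\Gamma$} says the same of all projective formulas. Equivalently, $\HC^V\prec\HC^{V[g]}$.
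\item \emph{$L(\R)$ absoluteness for $\Gamma$} is the scheme saying that $L(\R)^V$ and $L(\R)^{V[g]}$ agree on formulas whose parameters are ordinals and reals of $V$.
\end{itemize}
\end{definition}

\begin{definition}
Let $\kappa$ be inaccessible in $L$. A model $M\supseteq L$ of ZFC is \emph{Solovay at $\kappa$} if $\omega_1^M=\kappa$ and every real of $M$ lies in $L[k]$ for some $k\in M$ which is generic over $L$ for a poset in $L_\kappa$.
\end{definition}

We use two known facts. The first is that if $M$ is Solovay at $\kappa$, then in some generic extension of $M$ there is a $\Col(\omega,{<}\kappa)$-generic $G$ over $L$ with $\R^{L[G]}=\R^M$ (see \cite{BW,BB1}). The second is Solovay's factor lemma: for every real $y\in L[G]$, the model $L[G]$ is a $\Col(\omega,{<}\kappa)$-generic extension of $L[y]$ (see \cite[Proposition 10.21]{Ka}). They have the following standard consequence.

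\begin{lemma}\label{compare}
Let $M\subseteq M'$ be Solovay at $\kappa$ and $\kappa'$ respectively.
\begin{enumerate}
\item If $\kappa=\kappa'$, then $L(\R)^M$ and $L(\R)^{M'}$ agree on formulas whose parameters are ordinals and reals of $M$.
\item If $L_\kappa\prec L_{\kappa'}$, then $M$ and $M'$ agree on projective formulas with parameters in $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x\in M$ be a real. By the first fact there are a successor ordinal $\alpha<\kappa$ and a $\Col(\omega,{<}\alpha)$-generic $k\in M$ over $L$ with $x\in L[k]$. The model $L[k]$ is generated by a real. Hence the reals of $M$ and of $M'$ are those of extensions of $L[k]$ by $\Col(\omega,{<}\kappa)$ and $\Col(\omega,{<}\kappa')$ respectively. These posets are homogeneous, which gives (1).

For projective $\varphi$, the assertion that $\Col(\omega,{<}\kappa)$ forces $\varphi(x)$ over $L[k]$ is a first order statement about $x$ in $L_\kappa[k]$. The same statement works for $\kappa'$. In case (2) we have $L_\kappa[k]\prec L_{\kappa'}[k]$, and the conclusion follows.
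\end{proof}

\begin{lemma}\label{names}
Let $P$ be a poset on $\omega_1$ in a model $W$, and let $g$ be $P$-generic over $W$ with $\omega_1^{W[g]}=\omega_1^W$. For every real $x\in W[g]$ there is a real $y\in W$ such that $x\in L[y,g\cap\alpha]$ for all sufficiently large $\alpha<\omega_1$.
\end{lemma}

\begin{proof}
Let $\dot x$ be a name for $x$. There is $\alpha_0<\omega_1$ such that each $\dot x(n)$ is decided by a member of $g\cap\alpha_0$. Let $y$ code the set of triples $(p,n,m)$ with $p<\alpha_0$ and $p\Vdash\dot x(n)=m$.
\end{proof}

\section{Reflection in the Levy collapse}\label{sec:refl}

In this section $\kappa$ is inaccessible in $L$ and $G$ is $\Col(\omega,{<}\kappa)$-generic over $L$. Put $G_\alpha=G\cap\Col(\omega,{<}\alpha)$. If $\alpha\le\kappa$ is inaccessible in $L$, put $\HC_\alpha=\HC^{L[G_\alpha]}=L_\alpha[G_\alpha]$. The first lemma is the usual way of applying weak compactness after a collapse.

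\begin{lemma}\label{wc}
Let $\kappa$ be weakly compact in $L$. Suppose that, in $L[G]$, $B\subseteq\HC_\kappa$ and $(\HC_\kappa,\in,B)$ satisfies a $\Pi^1_1$ sentence $\Phi$. Then there are arbitrarily large $\alpha<\kappa$, inaccessible in $L$, such that the structure $(\HC_\alpha,\in,B\cap\HC_\alpha)$ is elementary in $(\HC_\kappa,\in,B)$, belongs to $L[G_\alpha]$, and satisfies $\Phi$ in $L[G_\alpha]$.
\end{lemma}

\begin{proof}
For inaccessible $\alpha\le\kappa$, every subset of $\HC_\alpha$ in $L[G_\alpha]$ has a name contained in $L_\alpha$. The forcing relation for a first order formula about $\HC_\alpha$ and finitely many such subsets is definable over $L_\alpha$ from their names, uniformly in $\alpha$.

Fix a name $\dot B\subseteq L_\kappa$ for $B$ and a condition $p\in G$ forcing $\Phi$. In $L$, the fact that $p$ forces $\Phi$ is $\Pi^1_1$ over $(L_\kappa,\in,\dot B)$. It therefore reflects to arbitrarily large inaccessible $\alpha$ with $p\in L_\alpha$ and $(L_\alpha,\in,\dot B\cap L_\alpha)\prec(L_\kappa,\in,\dot B)$. Let $B'=(\dot B\cap L_\alpha)^{G_\alpha}$. Then $(\HC_\alpha,\in,B')$ satisfies $\Phi$ in $L[G_\alpha]$. A first order statement with parameters which is true in this structure is forced by a member of $G_\alpha$, and the same condition forces it of $(\HC_\kappa,\in,B)$. This gives elementarity, and in particular $B'=B\cap\HC_\alpha$.
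\end{proof}

Remarkable cardinals were introduced in \cite{Sch}. We use the following equivalent form of the definition (see \cite{CG}).

\begin{definition}\label{defrem}
An inaccessible cardinal $\kappa$ is \emph{remarkable} if for every regular $\theta>\kappa$, the poset $\Col(\omega,{<}\kappa)$ forces that there are a $V$-regular $\bar\theta<\kappa$ and an elementary embedding $j:H_{\bar\theta}^V\to H_\theta^V$ which sends its critical point to $\kappa$.
\end{definition}

Schindler \cite{Sch} proved that a remarkable cardinal is remarkable in $L$. The next lemma is a version of his characterization by stationary sets. It will be needed only in Section \ref{sec:cont}.

\begin{lemma}\label{rem}
Let $\lambda$ be inaccessible in $L$, and let $\kappa$ be remarkable in $L_\lambda$. Let $\theta\in(\kappa,\lambda)$ be regular in $L$, and let $a\in L_\theta[G]$. Then in $L[G]$ there are $\alpha<\bar\theta<\kappa$, both regular in $L$, and an elementary embedding $j:L_{\bar\theta}[G_\alpha]\to L_\theta[G]$ with critical point $\alpha$, such that $j(\alpha)=\kappa$ and $a\in\ran j$.
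\end{lemma}

\begin{proof}
We first show that every element of $L_\theta$ is in the range of an embedding in $L[G]$ as in Definition \ref{defrem}. Otherwise let $b$ be the $<_L$-least counterexample. By homogeneity $b$ is definable from $\kappa$ in $L_{\theta^+}$, whose largest cardinal is $\theta$. Take $j:L_\tau\to L_{\theta^+}$ as in Definition \ref{defrem}. Then $\theta,b\in\ran j$, and $\bar\theta=j^{-1}(\theta)$ is regular in $L$. So $j\res L_{\bar\theta}$ contradicts the choice of $b$.

Now take an embedding whose range contains a name for $a$, and let $\alpha$ be its critical point. It fixes every member of $G_\alpha$, so it lifts as required.
\end{proof}

\section{The forcing construction}\label{sec:force}

Let $\kappa$ be weakly compact in $L$, and let $G$ be $\Col(\omega,{<}\kappa)$-generic over $L$. This section is devoted to the following theorem.

\begin{theorem}\label{upper}
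There is a generic extension $W_0$ of $L[G]$, with the same reals, which satisfies $L(\R)$ absoluteness for the class of $\aleph_1$-preserving posets that belong to $L(\R)$ and have a set of reals as their domain.
\end{theorem}

Given a poset $P\in L[G]$ on $\kappa$, we want a generic filter $g$ which preserves $\aleph_1$ to have the property that $g\cap\alpha$ is generic over $L[G_\alpha]$ for club many $\alpha$. The difficulty is that a fixed list of $\kappa$ dense subsets of $P$ need not account for all the dense subsets of $P\res\alpha$ in $L[G_\alpha]$. We overcome it by adding one sequence which, below each of its limit points $\alpha$, eventually guesses every function from $\alpha$ to $\alpha$ in $L[G_\alpha]$. The poset is a relative of Jensen's forcing for adding a fast club. We work in $L[G]$, where $\kappa=\omega_1$.

\begin{definition}
A \emph{guess} of height $\delta$, where $0<\delta<\kappa$, is a nonempty countable set $u$ of functions from $\delta$ to $\delta$. We write $\hgt(u)=\delta$. The guess $u$ \emph{captures} a function $f$ if $f\res\delta\in u$.

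A \emph{stem} is a sequence $z=\langle z(i):i<\nu\rangle$ of guesses with strictly increasing heights, where $\nu<\kappa$, which has the following property. If $\mu\le\nu$ is a limit ordinal and $\alpha=\sup_{i<\mu}\hgt(z(i))$, then every $f:\alpha\to\alpha$ in $L[G_\alpha]$ is captured by $z(i)$ for all sufficiently large $i<\mu$.
\end{definition}

\begin{definition}
A condition in $Q$ is a pair $(z,F)$, where $z$ is a stem and $F$ is a countable set of functions from $\kappa$ to $\kappa$ which contains the identity. We let $(z',F')\le(z,F)$ if $z'$ end-extends $z$, $F'\supseteq F$, and every new entry of $z'$ captures every member of $F$.
\end{definition}

Write $F\res\delta=\{f\res\delta:f\in F\}$. If $0<\delta<\kappa$ is closed under the functions in $F$ and lies above the heights in $z$, then
\begin{equation}\label{step}
(z^\frown\langle F\res\delta\rangle,F)\le(z,F).
\end{equation}
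The left side is a condition because adding one entry creates no new limit ordinal $\mu$.

\begin{lemma}\label{dist}
$Q$ is $\sigma$-distributive.
\end{lemma}

\begin{proof}
Let $(z_0,F_0)\in Q$, and let $D_n$, $n<\omega$, be dense open sets. Let $S_n$ be the set of stems of members of $D_n$. For $t\in S_n$ choose $F_{n,t}=\{f_{n,t,k}:k<\omega\}$ with $(t,F_{n,t})\in D_n$. Let $B\subseteq\HC_\kappa$ code the set of stems, the sequence of the $S_n$, an enumeration of $F_0$, and the map $(n,t,k,\xi)\mapsto f_{n,t,k}(\xi)$. Let $\Phi$ be the following sentence.
\begin{quote}
For every sequence $\langle f_k:k<\omega\rangle$ of functions from the ordinals to the ordinals, every stem $s$ and every $n$, there is $t\in S_n$ properly end-extending $s$ whose new entries capture all the $f_k$.
\end{quote}
It is $\Pi^1_1$ over $(\HC_\kappa,\in,B)$, and it is true by \eqref{step} and the density of the $D_n$.

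Take $\alpha$ as in Lemma \ref{wc} with $z_0\in\HC_\alpha$. Call a set $F$ \emph{local} if $F\res\alpha$ is a set of functions from $\alpha$ to $\alpha$ which belongs to $L[G_\alpha]$ and is countable there. By elementarity, and because $B\cap\HC_\alpha\in L[G_\alpha]$, the set $F_0$ is local, and so is $F_{n,t}$ for every $t\in S_n\cap\HC_\alpha$. In $L[G]$, enumerate the functions from $\alpha$ to $\alpha$ which belong to $L[G_\alpha]$ as $\langle h_n:n<\omega\rangle$.

Suppose that $(z_n,F_n)$ is given, with $z_n\in\HC_\alpha$ and $F_n$ local. Apply $\Phi$ in $L[G_\alpha]$ to $z_n$, to $n$, and to an enumeration of $(F_n\res\alpha)\cup\{h_0,\dots,h_n\}$. We obtain $z_{n+1}\in S_n\cap\HC_\alpha$ properly end-extending $z_n$, whose new entries capture $h_0,\dots,h_n$ and all members of $F_n$. Let $F_{n+1}=F_n\cup F_{n,z_{n+1}}$, which is local. Then $(z_{n+1},F_{n+1})$ extends $(z_n,F_n)$ and belongs to $D_n$.

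Let $z=\bigcup_n z_n$. Each $h_n$ is captured by all the entries of $z$ after $z_n$. A guess which captures the constant function with value $\xi$ has height above $\xi$, so the heights in $z$ have supremum $\alpha$. Thus $z$ satisfies the requirement on stems at its own length, and at smaller limit ordinals it inherits the requirement from the $z_n$. So $(z,\bigcup_nF_n)$ is a condition below $(z_0,F_0)$ which lies in every $D_n$.
\end{proof}

Let $W_0$ be a $Q$-generic extension of $L[G]$, and let $Z$ be the union of the stems in the generic filter. The model $W_0$ has the same reals as $L[G]$, so it is Solovay at $\kappa$. By \eqref{step} the heights in $Z$ are unbounded in $\kappa$.

\begin{lemma}\label{main}
Let $W\supseteq W_0$ be a model of ZFC with the same reals. Let $P\in L[G]$ be a poset on $\kappa$, and let $g$ be $P$-generic over $W$. If $\kappa$ is uncountable in $W[g]$, then $W[g]$ is Solovay at $\kappa$.
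\end{lemma}

\begin{proof}
Call a function $h:\delta\to\delta$, where $\delta\le\kappa$, \emph{strengthening} if $h(p)\le_Pp$ for all $p<\delta$. For a guess $u$, call $q\in P$ \emph{$u$-generic} if $\ran h$ is predense below $q$ in $P$ for every strengthening $h\in u$. Fix $p_0\in g$ which forces over $L[G]$ that $\kappa$ is uncountable. We claim that for every $\xi<\kappa$ the set
\[
D_\xi=\{q\in P: q\text{ is $Z(i)$-generic for some $i$ with }\hgt(Z(i))>\xi\}
\]
is dense below $p_0$.

Work in $L[G]$, and fix $p\le_Pp_0$ and $(z,F)\in Q$. The range of a strengthening $f\in F$ is dense in $P$, the set $F$ is countable, and $p$ forces that $\kappa=\omega_1$. Hence $p$ forces that there is $\delta<\kappa$ with the following properties:
\begin{enumerate}
\item $\delta$ is above $\xi$ and the heights in $z$, and is closed under the functions in $F$;
\item if $f\in F$ is not strengthening, then neither is $f\res\delta$;
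\item if $f\in F$ is strengthening, then the generic filter meets $f[\delta]$.
\end{enumerate}
Let $q\le_Pp$ force this of a particular $\delta$. Then $q$ is $(F\res\delta)$-generic, and by \eqref{step} we may append $F\res\delta$ to $z$. So it is dense in $Q$ for the stem to have an entry $u$ of height above $\xi$ for which some $q\le_Pp$ is $u$-generic. This proves the claim.

The sets $D_\xi$ belong to $W$, so $g$ meets them. In $W[g]$, choose for each $\xi$ an index $i_\xi$ such that $\hgt(Z(i_\xi))>\xi$ and $g$ contains a $Z(i_\xi)$-generic condition. There are club many $\alpha<\kappa$ such that $\alpha$ is closed under $\xi\mapsto\hgt(Z(i_\xi))$, the set $g\cap\alpha$ is a filter on $P\res\alpha$, and $P\res\alpha\in L[G_\alpha]$. For the last requirement we use the $\kappa$-chain condition of the Levy collapse.

We show that for each such $\alpha$ the filter $g\cap\alpha$ is generic over $L[G_\alpha]$. Let $E\in L[G_\alpha]$ be dense in $P\res\alpha$, and choose a strengthening $f:\alpha\to\alpha$ in $L[G_\alpha]$ with range contained in $E$. The entries of $Z$ of height below $\alpha$ form a stem of limit length, and their heights have supremum $\alpha$. Hence $Z(i_\xi)$ captures $f$ for some $\xi<\alpha$. Let $\delta$ be its height. Then $f[\delta]$ is predense below a member of $g$. So $g$ meets $f[\delta]$, which is a subset of $E$.

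Finally let $x\in W[g]$ be a real, and take $y$ as in Lemma \ref{names}. Since $y\in L[G]$, we have $y\in L[G_\alpha]$ for all large $\alpha<\kappa$. Thus $x\in L[G_\alpha][g\cap\alpha]$ for some $\alpha$ in our club, and this model is a generic extension of $L$ by a poset in $L_\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
We have $L(\R)^{W_0}\subseteq L[G]$, and $L[G]$ satisfies CH. So every poset in the given class is equivalent to a poset on $\kappa$ which belongs to $L[G]$. Apply Lemma \ref{main} with $W=W_0$, and then Lemma \ref{compare}(1).
\end{proof}

\section{The lower bound}\label{sec:lower}

We now show that the weakly compact cardinal is necessary. Throughout this section $\omega_1$ means $\omega_1^V$.

\begin{theorem}\label{lower}
If $\omega_1$ is not weakly compact in $L$, then some Borel proper poset forces that $\R\subseteq L[r]$ for some real $r$.
\end{theorem}

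The poset is Jensen's reshaping forcing followed by almost disjoint coding, as in \cite{Sch}. There a preliminary forcing produces a set $A\subseteq\omega_1$ with $H_{\omega_2}=L_{\omega_2}[A]$, and this set is reshaped. A Borel poset cannot refer to such a set, so we need a criterion for properness which applies to $A=\emptyset$. We treat an arbitrary $A\subseteq\omega_1$, for use in Section \ref{sec:cont}. Fix a regular cardinal $\chi>2^{2^{\aleph_0}}$.

\begin{definition}
Let $X\prec H_\chi$ be countable with $A\in X$, and let $\alpha=X\cap\omega_1$. We call $X$ \emph{$A$-fast} if for every club $C\subseteq\alpha$ in $L[A\cap\alpha]$ there is a club $E\subseteq\omega_1$ in $X$ with $E\cap\alpha\subseteq C$.
\end{definition}

Let $R_A$ be the set of functions $p:\delta\to2$, where $\delta<\omega_1$, such that every $\alpha\le\delta$ is countable in $L[A\cap\alpha,p\res\alpha]$. It is ordered by extension. A condition with domain $\delta$ can be extended to any countable length $\delta'$, with arbitrarily prescribed values at the limit ordinals in $[\delta,\delta')$. Indeed, if $\delta'\ge\delta+\omega$, it suffices to write a real coding $\delta'$ at the places $\delta+1,\delta+2,\dots$. That real may also code any given real.

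The next proof adapts an argument of Shelah and Stanley \cite{SS}, which is also used in \cite{Sch}.

\begin{lemma}\label{proper}
If there is no $A$-fast model, then $R_A$ is proper and adds no reals.
\end{lemma}

\begin{proof}
Let $X\prec H_\chi$ be countable with $A\in X$. Let $\alpha=X\cap\omega_1$ and $p_0\in R_A\cap X$, and let $\langle D_n:n<\omega\rangle$ list the dense open subsets of $R_A$ in $X$. It suffices to find $p\le p_0$ in $\bigcap_nD_n$ which is the union of a decreasing sequence from $X$ meeting every $D_n$.

Let $C\in L[A\cap\alpha]$ witness that $X$ is not $A$-fast. We may assume that $C$ consists of limit ordinals. For we can replace it by $\{\omega\cdot\gamma:0<\gamma\in C\}$, which agrees with $C$ on the nonzero fixed points of $\gamma\mapsto\omega\cdot\gamma$, and these form a club in $X$.

Suppose that $p_n\in X$ is given. For each $\eta\in[\dom p_n,\omega_1)$ choose $q_\eta\le p_n$ in $D_n$, with $\dom q_\eta>\eta$, which takes the value $0$ at all limit ordinals in $[\dom p_n,\eta]$. We make this choice in $X$. The limit ordinals $\delta>\dom p_n$ which are closed under $\eta\mapsto\dom q_\eta$ form a club in $X$, so some such $\delta<\alpha$ is not in $C$. As $C$ is closed, there is $\eta\in[\dom p_n,\delta)$ with $C\cap\delta\subseteq\eta$. Then $q_\eta\in X$ and $\dom q_\eta<\delta$. Hence $q_\eta$ takes the value $0$ at every point of $C\cap[\dom p_n,\dom q_\eta)$. Let $\gamma_n=\min(C\setminus\dom q_\eta)$. Choose $p_{n+1}\le q_\eta$ in $X$ with domain $\gamma_n+1$ and $p_{n+1}(\gamma_n)=1$.

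The function $p=\bigcup_np_n$ has domain $\alpha$, by density, and
\[
\{\gamma\in C\setminus\dom p_0:p(\gamma)=1\}=\{\gamma_n:n<\omega\}.
\]
So $\alpha$ has cofinality $\omega$ in $L[A\cap\alpha,p]$. All smaller ordinals are countable in this model, and therefore so is $\alpha$. Hence $p\in R_A$.
\end{proof}

\begin{lemma}\label{code}
If there is no $A$-fast model, then there is a proper poset $P_A$ of size at most $2^{\aleph_0}$ which forces that $\R\subseteq L[r]$ for some real $r$. If $A=\emptyset$, it can be taken to be Borel.
\end{lemma}

\begin{proof}
Let $a:\omega_1\to2$ be $R_A$-generic. By density every real of $V$ is in $L[a]$. Put
\[
B=\{2\xi:\xi\in A\}\cup\{2\xi+1:a(\xi)=1\}.
\]
Every $\xi<\omega_1$ is countable in $L[B\cap\xi]$. So we can define $b_\xi$ recursively as the least member of $2^\omega$, in the canonical well-ordering of $L[B\cap\xi]$, which differs from all $b_\eta$ with $\eta<\xi$.

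Now use almost disjoint coding \cite{JS}. A condition is a pair $(s,F)$ of finite sets $s\subseteq2^{<\omega}$ and $F\subseteq B$. We let $(s',F')\le(s,F)$ if $s'\supseteq s$, $F'\supseteq F$, and no member of $s'\setminus s$ is an initial segment of any $b_\xi$ with $\xi\in F$. This poset is $\sigma$-centered. Let $r$ be the union of the first coordinates of the generic filter. Then $\xi\in B$ if and only if $r$ contains only finitely many initial segments of $b_\xi$. By recursion on $\xi$, the model $L[r]$ recovers $B$ and the $b_\xi$. It therefore contains $a$, the generic filter, and $\HC^V$. Every real of $V[a][r]$ has a name in $\HC^{V[a]}=\HC^V$, so it belongs to $L[r]$.

The two-step iteration is proper by Lemma \ref{proper}. A condition $p\in R_A$ whose domain is zero or a limit ordinal determines $B\cap\dom p$ and the $b_\xi$ for $\xi<\dom p$. Denote these by $B^p$ and $b^p_\xi$. Let $P_A$ be the dense subset of the iteration consisting of the triples $(p,s,F)$ with $p$ of this form and $F\subseteq B^p$. It has size at most $2^{\aleph_0}$.

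Two triples $(p,s,F)$ and $(p',s',F')$ are compatible exactly when the following hold: $p$ and $p'$ are comparable, $s'\setminus s$ contains no initial segment of any $b^p_\xi$ with $\xi\in F$, and $s\setminus s'$ contains no initial segment of any $b^{p'}_\xi$ with $\xi\in F'$. Finitely many pairwise compatible triples have a greatest lower bound, namely their coordinatewise union.

Suppose now that $A=\emptyset$. The set of tuples $(p,s,F,\langle b^p_\xi:\xi\in F\rangle)$ with $(p,s,F)\in P_\emptyset$ is $\Sigma_1$ over $\HC$, since membership in it is verified in countable levels of the models $L[p\res\alpha]$ and $L[B^p\cap\xi]$. The set of reals coding these tuples is thus the projection of a $\Pi^1_1$ set $U$. We regard each member of $U$ as a real which codes a condition. Compatibility is a bounded property of the two tuples, so on $U$ it agrees with a $\Sigma^1_1$ relation $K$. Hence the set $S$ of finite sequences $c$ of reals such that
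\[
\forall i,j\ \bigl(c_i\notin U\ \vee\ c_j\notin U\ \vee\ K(c_i,c_j)\bigr)
\]
is $\Sigma^1_1$. Let $S^*$ be a Borel set of pairs $(c,w)$ which projects to $S$, and let $(c',w')\le(c,w)$ if $\ran c'\supseteq\ran c$. This is a Borel poset.

Send $(c,w)$ to the greatest lower bound of the conditions coded by those entries of $c$ which lie in $U$. If there are none, this is the trivial condition. The map is order preserving and onto $P_\emptyset$. If the images of $(c,w)$ and $(c',w')$ are compatible, then $c^\frown c'\in S$, so $(c,w)$ and $(c',w')$ are compatible. Thus $S^*$ is forcing equivalent to $P_\emptyset$.
\end{proof}

It remains to derive reflection from an $A$-fast model. We use the coherence of least witnesses, an idea from Jensen's analysis of weak compactness in $L$ \cite{Jen}.

\begin{lemma}\label{fast}
Let $X$ be $A$-fast, and let $\alpha=X\cap\omega_1$. Then $\alpha$ is a regular cardinal in $L[A\cap\alpha]$, and for every $\Sigma_1$ formula $\varphi$,
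\[
L[A\cap\alpha]\models\varphi(A\cap\alpha,\alpha)\quad\Longrightarrow\quad L[A]\models\varphi(A,\omega_1).
\]
\end{lemma}

\begin{proof}
If $E\in X$ is a club, then $E\cap\alpha$ has order type $\alpha$. So $L[A\cap\alpha]$ contains no club in $\alpha$ of smaller order type. This proves the first assertion.

Call $\delta<\omega_1$ \emph{positive} if for some $\beta>\delta$ the structure $(L_\beta[A\cap\delta],\in,\delta,A\cap\delta)$, with two constants, satisfies $\varphi(A\cap\delta,\delta)$ and ZF without the power set axiom. Let $M_\delta$ be this structure for the least such $\beta$. It has definable Skolem functions. For $\gamma\le\delta$, let $N^\delta_\gamma\prec M_\delta$ consist of the elements which are definable from ordinals below $\gamma$.

Suppose that $N^\delta_\gamma\cap\delta=\gamma$. By condensation the transitive collapse of $N^\delta_\gamma$ has the form $(L_{\beta'}[A\cap\gamma],\in,\gamma,A\cap\gamma)$. The minimality of $\beta$ is a first order property of $M_\delta$. Hence $\gamma$ is positive and the collapse is $M_\gamma$. Taking $\gamma=\delta$, we see that every element of $M_\delta$ is definable from ordinals below $\delta$.

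Write $\gamma\lhd\delta$ if $\gamma<\delta$ are positive and there is an elementary embedding of $M_\gamma$ into $M_\delta$ which is the identity on $\gamma$. Such an embedding is unique by the previous paragraph. The relation $\lhd$ is definable from $A$ in $H_\chi$, so it belongs to $X$.

Assume that $L[A\cap\alpha]\models\varphi(A\cap\alpha,\alpha)$. Then $\alpha$ is positive. Since $\alpha$ is regular and uncountable in $L[A\cap\alpha]$, the set
\[
C=\{\gamma<\alpha:N^\alpha_\gamma\cap\alpha=\gamma\}
\]
is a club in $\alpha$ which belongs to that model. For $\gamma<\delta$ in $C$ we have $N^\alpha_\gamma\prec N^\alpha_\delta$, and so $\gamma\lhd\delta$. Take a club $E\in X$ with $E\cap\alpha\subseteq C$. By the elementarity of $X$, we have $\gamma\lhd\delta$ for all $\gamma<\delta$ in $E$.

By uniqueness, the embeddings between the $M_\delta$ for $\delta\in E$ commute. Their direct limit is well-founded, because countable subsets of $E$ are bounded. Its transitive collapse interprets the two constants as $\omega_1$ and $A$. So it is a level of $L[A]$ which satisfies $\varphi(A,\omega_1)$. Since $\varphi$ is $\Sigma_1$, the same holds in $L[A]$.
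\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
By Lemma \ref{code} it suffices to show that if there is an $\emptyset$-fast model $X$, then $\kappa=\omega_1$ is weakly compact in $L$. By Lemma \ref{fast}, $\alpha=X\cap\kappa$ is a cardinal in $L$. If $L$ had a largest cardinal below $\kappa$, it would belong to $X$ and so lie below $\alpha$. Hence $\kappa$ is inaccessible in $L$.

Suppose that $L$ has a $\kappa$-Aronszajn tree $T$ with domain $\kappa$. We may take $T\in X$. Let $A\subseteq\kappa$ code its order by G\"odel pairing. Then $A\in X\cap L$, so $L[A\cap\alpha]=L$ and $X$ is $A$-fast. The levels of $T$ are countable in $V$, so the nodes of height below $\alpha$ are exactly the ordinals below $\alpha$. The set $A\cap\alpha$ codes their order. The predecessors of a node of height $\alpha$ form a constructible chain of type $\alpha$ in this order.

Apply Lemma \ref{fast} to the formula $\varphi(v,\delta)$ which says that the order on $\delta$ coded by $v$ has a chain of type $\delta$. It follows that $T$ has a chain of type $\kappa$ in $L$, a contradiction.
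\end{proof}

\begin{lemma}\label{cohen}
If $\Gamma$ contains Cohen forcing and $\Sigma^1_4$ absoluteness holds for $\Gamma$, then no member of $\Gamma$ forces that $\R\subseteq L[r]$ for some real $r$.
\end{lemma}

\begin{proof}
The statement $\R\subseteq L[r]$ is $\Pi^1_3$ in $r$. If some member of $\Gamma$ forced the existence of such an $r$, there would be one in $V$. Adding a Cohen real would then make a true $\Pi^1_3$ statement false.
\end{proof}

\begin{corollary}\label{equi}
The following are equiconsistent over ZFC.
\begin{enumerate}
\item There is a weakly compact cardinal.
\item $L(\R)$ absoluteness for projective posets which preserve $\aleph_1$.
\item $L(\R)$ absoluteness for projective proper posets.
\item $\Sigma^1_4$ absoluteness for Borel proper posets.
\end{enumerate}
Moreover, \textup{(4)} implies that $\omega_1$ is weakly compact in $L$.
\end{corollary}

\begin{proof}
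Weak compactness relativizes to $L$, so Theorem \ref{upper} gives a model of (2) from a model of (1). Clearly (2) implies (3), and (3) implies (4). The last assertion follows from Theorem \ref{lower} and Lemma \ref{cohen}.
\end{proof}

\begin{remark}
Let $\kappa$ be inaccessible but not weakly compact in $L$, and let $G$ be $\Col(\omega,{<}\kappa)$-generic. By Theorem \ref{lower}, some Borel proper poset of $L[G]$ forces a projective well-ordering of the reals. So the preservation of Solovay models by $\Sigma^1_3$ strongly proper posets \cite{BB2} does not extend to proper posets, even to Borel ones.
\end{remark}

\section{Projective posets which collapse $\aleph_1$}\label{sec:all}

Once $\aleph_1$ may be collapsed, ordinal parameters can no longer be allowed. We therefore turn to projective absoluteness.

\begin{theorem}\label{allproj}
The following are equiconsistent over ZFC.
\begin{enumerate}
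\item There are a weakly compact $\kappa$ and an inaccessible $\lambda>\kappa$ with $V_\kappa\prec V_\lambda$.
\item Projective absoluteness for all projective posets.
\item Projective absoluteness for all Borel posets.
\end{enumerate}
\end{theorem}

The next two lemmas deal with the collapsing posets, one for each direction.

\begin{lemma}\label{collup}
Let $W$ be a model of ZFC in which $\lambda=\omega_2^W$ is inaccessible in $L$. Suppose that every subset of $\omega_1^W$ in $W$ lies in $L[k]$ for some $k\in W$ which is generic over $L$ for a poset in $L_\lambda$. If $g$ is generic over $W$ for a poset $P$ on $\omega_1^W$ and collapses $\omega_1^W$, then $W[g]$ is Solovay at $\lambda$.
\end{lemma}

\begin{proof}
By the size of $P$ we have $\omega_1^{W[g]}=\lambda$. The poset $P$ and a name for a given real are coded by one subset of $\omega_1^W$, which lies in some $L[k]$ as above. The filter $g$ is generic over $L[k]$, and the real belongs to $L[k][g]$.
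\end{proof}

\begin{lemma}\label{colldown}
Let $\kappa=\omega_1^V$ be inaccessible in $L$. Suppose that $\HC^V\prec\HC^{V[g]}$ and that $\lambda=\omega_1^{V[g]}>\kappa$. Then $L_\kappa\prec L_\lambda$, and $\lambda$ is inaccessible in $L$.
\end{lemma}

\begin{proof}
The first assertion holds because $L_{\omega_1}$ is definable over $\HC$. It implies that $L_\lambda$ has no largest cardinal. Since $\lambda$ is regular in $L$, it is inaccessible there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{allproj}]
Hypothesis (1) relativizes to $L$. Build $W_0$ as in Section \ref{sec:force}. It is an extension of $L$ by a poset of size less than $\lambda$. Let $W$ be a $\Col(\omega_1,{<}\lambda)$-generic extension of $W_0$. Then $W$ has the same reals as $L[G]$ and satisfies the hypotheses of Lemma \ref{collup}. Every projective poset of $W$ belongs to $L[G]$ and has size at most $\kappa$ there. By Lemmas \ref{main} and \ref{collup}, a generic extension of $W$ by such a poset is Solovay at $\kappa$ or at $\lambda$. By Lemma \ref{compare}, $W$ satisfies (2).

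Clearly (2) implies (3). Assume (3). By Corollary \ref{equi}, $\kappa=\omega_1$ is weakly compact in $L$. Apply Lemma \ref{colldown} to an extension by the Borel poset $\Col(\omega,\R)$. This shows that (1) holds in $L$.
\end{proof}

\section{Arbitrary posets of size continuum}\label{sec:cont}

Finally we drop definability, and keep only the bound on the size of the poset.

\begin{theorem}\label{cont}
The following are equiconsistent over ZFC.
\begin{enumerate}
\item There are an inaccessible $\lambda$ and a cardinal $\kappa<\lambda$ such that $V_\kappa\prec V_\lambda$ and $\kappa$ is remarkable in $V_\lambda$.
\item Projective absoluteness for all posets of size at most $2^{\aleph_0}$.
\end{enumerate}
The model of \textup{(2)} constructed below also satisfies $L(\R)$ absoluteness for all $\aleph_1$-preserving posets of size at most $2^{\aleph_0}$.
\end{theorem}

We start with the construction of the model. Hypothesis (1) relativizes to $L$, so assume that it holds there. Let $G$ be $\Col(\omega,{<}\kappa)$-generic over $L$. We shall shoot clubs through the sets of submodels given by remarkability. Cheng and Schindler \cite{CS} used club shooting of this kind to obtain models of Harrington's principle. Here the clubs must also take account of all subsets of $\omega_1$ added along the way.

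\begin{definition}
A countable $X\prec H_{\omega_2}$, with $\alpha=X\cap\omega_1$, is \emph{full} if the following holds for every $A\subseteq\omega_1$ in $X$: each subset of $\alpha$ in $L[A\cap\alpha]$ has the form $D\cap\alpha$ for some $D\subseteq\omega_1$ in $X$.
\end{definition}

In $L[G]$, let $\langle P_\eta:\eta\le\lambda\rangle$ be the countable support iteration whose $\eta$th iterand $\dot Q_\eta$ is defined in the extension by $P_\eta$ as follows. Its conditions are the empty sequence and the continuous strictly increasing chains $\langle X_i:i\le\nu\rangle$ of full models with $\nu$ countable. They are ordered by end-extension. We use names of minimal rank, so that $P_\eta\in L_\lambda[G]$ for $\eta<\lambda$.

\begin{lemma}\label{iter}
For every $\eta<\lambda$, the poset $P_\eta$ is $\sigma$-distributive and forces that every element of $H_{\omega_2}$ belongs to a full model.
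\end{lemma}

\begin{proof}
We argue by induction on $\eta$. For $\xi<\eta$, the induction hypothesis and a density argument show that the generic chain for $\dot Q_\xi$ has as its union the $H_{\omega_2}$ of the extension by $P_\xi$.

Let $p\in P_\eta$, let $D_n$, $n<\omega$, be dense open sets, and let $\dot a$ name an element of $H_{\omega_2}$. Choose a sufficiently large regular $\theta<\lambda$. By Lemma \ref{rem} there is an elementary embedding
\[
j:N=L_{\bar\theta}[G_\alpha]\to L_\theta[G]
\]
whose range contains these objects and the iteration up to $\eta$. Let $j(\bar\eta)=\eta$. The model $N$ is countable in $L[G]$, so there is a filter $h\in L[G]$ on $j^{-1}(P_\eta)$ which is generic over $N$ and contains $j^{-1}(p)$. Since $\bar\theta$ is regular in $L$, the model $N$ is the $H_{\bar\theta}$ of $L[G_\alpha]$. Hence $h$ is generic over $L[G_\alpha]$, and for $\bar\xi\le\bar\eta$ the model $N[h\res\bar\xi]$ is the $H_{\bar\theta}$ of $L[G_\alpha][h\res\bar\xi]$.

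Suppose that $\xi=j(\bar\xi)\le\eta$ and that $P_\xi$ is $\sigma$-distributive. Let $K$ be $P_\xi$-generic over $L[G]$ with $j[h\res\bar\xi]\subseteq K$. Then $j$ lifts to $j^*:N[h\res\bar\xi]\to L_\theta[G][K]$. We claim that
\begin{equation}\label{isfull}
X=\ran j^*\cap H_{\omega_2}^{L[G][K]}\quad\text{is full in }L[G][K].
\end{equation}
Clearly $X$ is a countable elementary submodel with $X\cap\kappa=\alpha$. If $A\subseteq\kappa$ is in $X$, then $A\cap\alpha$ is its preimage under $j^*$. So $L[A\cap\alpha]\subseteq L[G_\alpha][h\res\bar\xi]$. Every $\bar D\subseteq\alpha$ in $L[A\cap\alpha]$ therefore belongs to $N[h\res\bar\xi]$, and $\bar D=j^*(\bar D)\cap\alpha$. This proves \eqref{isfull}.

We now define a condition $q\in P_\eta$ whose support is contained in the countable set $\eta\cap\ran j$. We proceed by recursion, so that $q\res\xi\le j(\bar p)\res\xi$ for all $\bar p\in h$ and $\xi\le\eta$. The support of $j(\bar p)$ is contained in $\ran j$. Hence only the coordinates $\xi=j(\bar\xi)<\eta$ need attention.

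At such a coordinate, let $K$ be generic with $q\res\xi\in K$, and let $j^*$ and $X$ be as above. Let $\langle\bar X_i:i<\nu\rangle$ be the generic chain given by $h$ at coordinate $\bar\xi$. Its length is a limit ordinal which is countable in $L[G]$, and its union is the $H_{\omega_2}$ of $N[h\res\bar\xi]$. Its members and its proper initial segments are countable in $N[h\res\bar\xi]$. So the images under $j^*$ of the conditions in $h(\bar\xi)$ are initial segments of $\langle j^*[\bar X_i]:i<\nu\rangle$. This is a continuous chain of full models with union $X$. By \eqref{isfull}, placing $X$ on top gives a condition. Let $q(\xi)$ be a name which $q\res\xi$ forces to be this condition. This completes the recursion.

The condition $q$ is a lower bound for $j[h]$. So $q\le p$, and $q\in\bigcap_nD_n$. As $p$ and the $D_n$ were arbitrary, $P_\eta$ is $\sigma$-distributive. We may now apply \eqref{isfull} with $\xi=\eta$, and we see that $q$ forces $\dot a$ to belong to a full model.
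\end{proof}

Let $W=L[G][K]$, where $K$ is $P_\lambda$-generic, and let $W^\eta=L[G][K\res\eta]$. The poset $P_\lambda$ is a countable support iteration of inaccessible length whose proper initial segments have size less than $\lambda$. So it has the $\lambda$-chain condition, and every subset of $\kappa$ in $W$ lies in some $W^\eta$ with $\eta<\lambda$. By Lemma \ref{iter}, $W$ has the same reals as $L[G]$. Thus $W$ is Solovay at $\kappa$ and satisfies CH.

Stage $\eta$ adds a continuous chain of length $\kappa$ of full models of $W^\eta$, whose union is $H_{\omega_2}^{W^\eta}$. It therefore collapses $\omega_2^{W^\eta}$. These ordinals increase strictly with $\eta$, so $\omega_2^W=\lambda$. Hence $W$ satisfies the hypotheses of Lemma \ref{collup}.

In Schindler's argument \cite{Sch}, properness is used to preserve a stationary set of submodels. Since we have clubs of submodels, preservation of $\aleph_1$ is enough.

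\begin{lemma}\label{anyposet}
Let $P\in W$ be a poset on $\kappa$, and let $g$ be $P$-generic over $W$. If $\kappa$ is uncountable in $W[g]$, then $W[g]$ is Solovay at $\kappa$.
\end{lemma}

\begin{proof}
Let $x\in W[g]$ be a real, and take $y$ as in Lemma \ref{names}. Choose $A\subseteq\kappa$ in $W$ which codes $y$ and $P$, so that $y,P\res\alpha\in L[A\cap\alpha]$ for club many $\alpha$. Fix $\eta<\lambda$ with $A\in W^\eta$, and let $\langle X_i:i<\kappa\rangle$ be the chain added at stage $\eta$.

The $X_i$ are countable, the chain is continuous, and $\kappa$ is regular in $W[g]$. So there are club many $i$ for which the following hold, with $\alpha=X_i\cap\kappa$:
\begin{itemize}
\item $A,P\in X_i$;
\item $y,P\res\alpha\in L[A\cap\alpha]$ and $x\in L[y,g\cap\alpha]$;
\item $g\cap\alpha$ is a filter on $P\res\alpha$, and it meets every dense subset of $P$ in $X_i$.
\end{itemize}
Fix such an $i$. Let $E\in L[A\cap\alpha]$ be dense in $P\res\alpha$. By fullness, $E=D\cap\alpha$ for some $D\subseteq\kappa$ in $X_i$, and by elementarity $D$ is dense in $P$. So $g\cap\alpha$ meets $E$. Thus $g\cap\alpha$ is generic over $L[A\cap\alpha]$, and $x\in L[A\cap\alpha][g\cap\alpha]$.

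The set $A\cap\alpha$ is coded by a real of $W$, so it lies in $L[G_\beta]$ for some $\beta<\kappa$. By the intermediate model theorem \cite[Lemma 15.43]{Je}, $L[A\cap\alpha]$ is a generic extension of $L$ by a complete subalgebra of the completion of $\Col(\omega,{<}\beta)$. Hence $L[A\cap\alpha][g\cap\alpha]$ is a generic extension of $L$ by a poset in $L_\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cont}]
By Lemmas \ref{anyposet} and \ref{collup}, a generic extension of $W$ by a poset of size at most $2^{\aleph_0}=\aleph_1$ is Solovay at $\kappa$ if it preserves $\aleph_1$, and at $\lambda$ otherwise. Lemma \ref{compare} now gives (2) in $W$, together with the last assertion of the theorem.

Conversely, assume (2), and let $\kappa=\omega_1$ and $\lambda=\omega_2$. By Corollary \ref{equi}, $\kappa$ is inaccessible in $L$. Lemma \ref{colldown}, applied to $\Col(\omega,\omega_1)$, shows that $L_\kappa\prec L_\lambda$ and that $\lambda$ is inaccessible in $L$. It remains to show that $\kappa$ is remarkable in $L_\lambda$.

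Let $\theta\in(\kappa,\lambda)$ be regular in $L$. Let $A\subseteq\kappa$ code, by G\"odel pairing, a well-ordering of $\kappa$ of type $\theta$. By Lemmas \ref{code} and \ref{cohen} there is an $A$-fast model $X$. Let $\alpha=X\cap\kappa$. Then $\theta\in X$, and $A\cap\alpha$ codes a well-ordering of $\alpha$ of type $\bar\theta=\otp(X\cap\theta)<\kappa$. Let $\varphi(v,\delta)$ be the $\Sigma_1$ formula which says that $v$ codes a well-ordering of $\delta$ whose type is a singular ordinal in $L$. Since $\varphi(A,\kappa)$ is false, Lemma \ref{fast} shows that $\bar\theta$ is regular in $L$.

The inverse of the transitive collapse of $X\cap L_\theta$ is an elementary embedding of $L_{\bar\theta}$ into $L_\theta$ which is the identity on $\alpha$ and sends $\alpha$ to $\kappa$. Let $G$ be $\Col(\omega,{<}\kappa)$-generic over $V$. In $L[G]$ the set $L_{\bar\theta}$ is countable, so the embeddings with these properties correspond to the infinite branches of a tree of finite approximations in $L[G]$. This tree has a branch in $V[G]$, and hence one in $L[G]$. The resulting embedding belongs to $L_\lambda[G]$. By homogeneity its existence is forced over $L_\lambda$. Thus (1) holds in $L$.
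\end{proof}

\end{document}
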